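\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{constr}[theorem]{Construction}

\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Sym}{Sym}

\title{Hall-type theorems for Hamiltonian Berge cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If $X$ is the vertex set of a Berge cycle, then at least $|X|$ edges contain two or more vertices of $X$. Salia, following Kostochka, Lavrov, Luo and Zirlin, conjectured that this inequality for all $X$ with $|X|\ge2$ forces a Hamiltonian Berge cycle. We prove the conjecture up to a logarithmic factor: it suffices to replace $|X|$ by $C|X|\log|X|$, with $C$ an absolute constant. Nothing is assumed about the order of the hypergraph or the sizes of its edges, and the result extends to rainbow cycles in arbitrary families of graphs.

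The same method gives a Chv\'atal--Erd\H os theorem for Berge cycles. A second, algebraic, method shows that a linear Hall-type condition on partitions forces rainbow spanning trees with every degree sequence.
\end{abstract}

\section{Introduction}

A graph is {\em Hamiltonian} if some cycle passes through all of its vertices. By the theorems of Dirac and Ore, an $n$-vertex graph with $n\ge3$ is Hamiltonian if all degrees are at least $n/2$, or if any two non-adjacent vertices have degree sum at least $n$. Such graphs are dense. The next classical result, stated in terms of the connectivity $\kappa$ and the independence number $\alpha$, also applies to sparse graphs.

\begin{theorem}[Chv\'atal--Erd\H os~\cite{CE}]\label{thm:CE}
Every graph $G$ with at least three vertices and $\kappa(G)\ge\alpha(G)$ is Hamiltonian.
\end{theorem}

Our subject is Hamiltonicity of hypergraphs, in which we allow repeated edges. An {\em $[r]$-graph} is a hypergraph whose edges have size at most $r$. Two vertices of a hypergraph $\cH$ are adjacent in its {\em shadow} $\partial\cH$ when some edge contains both. A {\em Berge cycle} is a cyclic sequence $v_1,e_1,\dots,v_t,e_t$ of distinct vertices and distinct edges in which each edge contains the two vertices next to it. Its vertex set is $\{v_1,\dots,v_t\}$, and it is {\em Hamiltonian} if this set is $V(\cH)$.

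A dense shadow forces such a cycle, provided that the edges are small. Coulson and Perarnau~\cite{CP} proved this under Dirac's condition for edges of size $o(\sqrt n)$. For $[3]$-graphs, Lu and Wang~\cite{LW} treated complete shadows, and their result was extended as follows.

\begin{theorem}[Li--Lu--Luo~\cite{LLL}]\label{thm:LLL}
A $[3]$-graph on $n\ge6$ vertices has a Hamiltonian Berge cycle if any two non-adjacent vertices of its shadow have degree sum at least $n+65$ in the shadow.
\end{theorem}

A construction in~\cite{LLL} shows that no condition on the shadow can work for large edges, because a hypergraph with a complete shadow may have fewer than $n$ edges. One has to count the edges themselves, as in Hall's theorem. For $X\subseteq V(\cH)$, put
\[N^2(X)=\{e\in E(\cH): |e\cap X|\ge2\}.\]
If $X$ is the vertex set of a Berge cycle, then $|N^2(X)|\ge|X|$. Call $\cH$ {\em super-pancyclic} if every set of at least three vertices is the vertex set of a Berge cycle. Kostochka, Lavrov, Luo and Zirlin~\cite{KLLZ} conjectured that this inequality, together with a necessary $2$-connectivity condition, characterizes super-pancyclicity. The following version is known as the double Hall conjecture.

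\begin{conjecture}[Salia~\cite{Sal}]\label{conj:dh}
If $\cH$ has at least two vertices and $|N^2(X)|\ge|X|$ whenever $|X|\ge2$, then $\cH$ has a Hamiltonian Berge cycle.
\end{conjecture}

Bar\'at, Grzesik, Jung, Nagy and P\'alv\"olgyi~\cite{BGJNP} showed that under this hypothesis the vertices can be covered by disjoint Berge cycles, and that there is a Berge path of length $\Omega(\log n/\log\log n)$. They also verified the conjecture when $n$ is large and all edges have size at most $\sqrt n/4$. Chen, Lavrov, Ma, Su and Vandenbussche~\cite{CLMSV} verified it when $n\le7$, and when all edge sizes lie in $\{2,n-2,n-1,n\}$.

We do not settle Conjecture~\ref{conj:dh}. Our main result proves it for all hypergraphs up to a factor that is logarithmic in $|X|$. All logarithms are natural.

\begin{theorem}\label{thm:main}
Let $\cH$ be a hypergraph with at least three vertices such that
\[|N^2(X)|\ge10^5|X|\log|X|\qquad\text{whenever }|X|\ge2.\]
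Then $\cH$ is super-pancyclic. In particular, it has a Hamiltonian Berge cycle.
\end{theorem}

The hypothesis does not involve $n$. For instance, it asks for only a bounded number of edges through each pair of vertices. We know of no earlier result showing that a condition $|N^2(X)|\ge f(|X|)$ suffices, for any function $f$.

We prove a more general statement. Let $(G_e)_{e\in E}$ be a finite family of graphs on a vertex set $V$. The elements of $E$ are {\em colors}, and a pair $uv$ {\em has color $e$} if it is an edge of $G_e$. A graph on $V$ is {\em rainbow} if one can select a color of each of its edges so that the selected colors are distinct. Now $N^2(X)$ denotes the set of colors of the pairs inside $X$. Hypergraphs are the case in which $G_e$ is the clique on $e$.

\begin{theorem}\label{thm:rainbow}
Let $(G_e)_{e\in E}$ be a family of graphs on at least three vertices with $|N^2(X)|\ge10^5|X|\log|X|$ whenever $|X|\ge2$. Then there is a rainbow Hamiltonian cycle.
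\end{theorem}

The hypothesis passes to subsets of $V$, so Theorem~\ref{thm:main} follows. The method also returns something to the setting of Theorem~\ref{thm:LLL}, namely a condition on the shadow that does not force it to be dense. An edge-coloring is {\em $b$-bounded} if no color is given to more than $b$ edges.

\begin{theorem}\label{thm:conn}
There is an absolute constant $C$ with the following property. If $\alpha(G)=\alpha$ and $\kappa(G)\ge Cb^2\alpha\log^2(2b\alpha)$, then every $b$-bounded edge-coloring of $G$ has a rainbow Hamiltonian cycle. Consequently, for $r\ge2$, an $[r]$-graph $\cH$ with $\alpha(\partial\cH)=\alpha$ and
\[\kappa(\partial\cH)\ge Cr^4\alpha\log^2(r\alpha)\]
has a Hamiltonian Berge cycle.
\end{theorem}

For fixed $r$, this is best possible up to a factor $O(\log^2\alpha)$.

\begin{constr}\label{con:conn}
For $r\ge3$ and $\alpha\ge2$, take $\alpha$ disjoint edges of size $r$ and a set $K$ of $(r-1)\alpha-1$ further vertices. Add as an edge every pair that meets $K$.
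\end{constr}

Here the shadow has independence number $\alpha$ and connectivity $|K|$. There is no Hamiltonian Berge cycle, since the vertices outside $K$ cannot be covered by $|K|$ disjoint Berge paths avoiding $K$.

Our last theorem has a linear bound with small constants and a conclusion about all degree sequences. In exchange, it counts only colors that cross a partition.

\begin{theorem}\label{thm:trees}
Let $(G_e)_{e\in E}$ be a family of graphs on $n\ge2$ vertices. Suppose that for any $j\ge2$ disjoint nonempty sets $X_1,\dots,X_j$ of vertices, at least
\begin{equation}\label{eq:partition}
|X_1|+\dots+|X_j|+j-3
\end{equation}
colors appear on pairs that meet two of these sets. Then for any positive integers $d_v$ with $\sum_vd_v=2n-2$, some rainbow spanning tree has degree $d_v$ at every vertex $v$. In particular, any two vertices are joined by a rainbow Hamiltonian path.
\end{theorem}

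{\bf Remark 1:} If $n\ge3$ and~\eqref{eq:partition} is increased by one, we may set a color aside and use it to close the path. This gives a rainbow Hamiltonian cycle, and for hypergraphs a Hamiltonian Berge cycle.

{\bf Remark 2:} Suppose each $G_e$ is a spanning complete bipartite graph. Then $G_e[X]$ is connected for $e\in N^2(X)$, so the hypothesis of Theorem~\ref{thm:trees} reduces to $|N^2(X)|\ge2|X|-3$. For example, take points in the plane and lines avoiding them, such that the convex hull of any $k\ge2$ of the points meets at least $2k-3$ lines. Then the points can be ordered so that consecutive ones are separated by distinct lines. Bar\'at et al.~\cite{BGJNP} asked about this with $k-1$ in place of $2k-3$.

\subsection{Proof idea and outline}

We start from isolated vertices and repeatedly join the ends of two paths by a new color. When $s$ paths remain, their ends see many colors, but the $n-s$ colors already spent might include all of these. Protecting every set of $s$ vertices against this would cost a factor $\log n$.

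Instead we steer the ends. We partition the vertices in advance into layers $P_1,P_2,\dots$, with $|P_i|$ bounded in terms of $i$ alone, and move all ends from each layer into the previous one. A layer is made of sets that see as few colors as possible for their size. This extremal choice guarantees enough colors for the move. At any time only subsets of the current layer need protection, so $n$ disappears from the bound.

The layers follow the pattern of iterative absorption (see~\cite{KKO}), and the colors are selected with a potential function in the style of Erd\H os and Selfridge~\cite{ES}. Path covers were applied to Conjecture~\ref{conj:dh} in~\cite{BGJNP}. Section~2 contains the main lemma. Theorems~\ref{thm:rainbow} and~\ref{thm:conn} are deduced from it in Sections~3 and~4. Section~5 is independent of these sections. There we encode degree sequences of trees as monomials and show that certain determinants span all of them.

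\section{Notations and lemmas}

A {\em linear forest} is a graph whose components are paths. An isolated vertex counts as a path and is its own end. We first show how to choose distinct representatives from lists that arrive one at a time.

\begin{lemma}\label{lem:online}
Let $M\ge8$, and let $\mu\ge32\log M$ be an integer. Consider a finite collection of sets, called lists. Each list $L$ has size $\mu s(L)$ for a positive integer $s(L)$, and for each $s$ at most $M^{2s}$ lists have $s(L)=s$. Lists $L_1,L_2,\dots$ from the collection are presented in turn, each possibly depending on our earlier choices, subject to $\sum_t1/s(L_t)\le4\log M$. Then we can choose an element of each $L_t$ when it is presented so that all chosen elements are distinct.
\end{lemma}

\begin{proof}
After $t$ steps, let $U$ be the set of chosen elements and let $\rho=4\log M-\sum_{q\le t}1/s(L_q)\ge0$. Give each list the weight
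\[w(L)=2^{|U\cap L|-|L|/2}\exp(2s(L)\rho).\]
We keep the total weight below $1$. Since $2^{-\mu/2}\le M^{-11}$, the initial total is at most $\sum_{s\ge1}M^{2s}M^{-11s}M^{8s}<1$.

Suppose the total is below $1$ and a list $L'$ is presented. As $w(L')<1$, more than half of $L'$ lies outside $U$. A uniformly random element of $L'\setminus U$ therefore belongs to a given list $L$ with probability at most $x=2s(L)/s(L')$. Choosing this element multiplies $w(L)$ by at most $(1+x)\exp(-x)\le1$ in expectation. So some choice does not increase the total.
\end{proof}

A {\em random labeling} gives each color, independently, the label $0$, $1$ or $2$, with probabilities $1/4$, $1/4$ and $1/2$. The colors labeled $2$ are saved for closing the cycle. Here is our main lemma.

\begin{lemma}\label{lem:main}
Let $a\ge2$ be an integer, and let $(G_e)_{e\in E}$ be a family of graphs on a set $W$ such that $|N^2(X)|\ge10^5|X|\log|X|$ whenever $|X|\ge a$. Then there is a set $P\subseteq W$ with $|P|\le a^3$ for which the following holds with probability at least $9/10$ under a random labeling. Some spanning linear forest on $W$ has fewer than $a$ paths, has all its ends in $P$, and is rainbow using only colors labeled $0$ or $1$.
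\end{lemma}

\begin{proof}
Set $a_0=a_1=a$ and $a_{i+1}=a_i^{10}$ for $i\ge1$. For $i\ge0$, set
\[M_i=a_{i+1}^3,\qquad \mu_i=\lfloor1000\log a_i\rfloor,\qquad\lambda_i=8\mu_i.\]
Then $M_i\ge8$ and $\mu_i\ge960\log a_i\ge32\log M_i$.

\medskip\noindent{\bf The layers.}
We define disjoint sets $P_i\subseteq W$ and sets of colors $D_i$ in the order $P_1,D_0,P_2,D_1,P_3,\dots$. Write $P_0=\emptyset$ and $F_i=\bigcup_{0\le j\le i-2}D_j$, so that $F_0=F_1=\emptyset$.

For $i\ge1$, the layer $P_i$ is the union of sets $Q_{i,1},\dots,Q_{i,2a_i}$, chosen one after another. Among all sets $Q$ of vertices not yet placed in any $Q_{j,t'}$, including $Q=\emptyset$, let $Q_{i,t}$ maximize
\begin{equation}\label{eq:extremal}
\lambda_i|Q|-|N^2(Q)\setminus F_i|.
\end{equation}
For $i\ge0$, we form $D_i$ by going through the pairs inside $P_i\cup P_{i+1}$ that meet $P_{i+1}$. If such a pair has at most $\lambda_iM_i$ colors outside $F_i$, we put all of them in $D_i$. Otherwise we put $\lambda_iM_i$ of them in $D_i$. Thus
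\begin{equation}\label{eq:disjoint}
D_i\cap D_j=\emptyset\qquad\text{whenever }|i-j|\ge2.
\end{equation}
A single vertex gives~\eqref{eq:extremal} a positive value, so $Q_{i,t}$ is nonempty as long as some vertex is unplaced. Hence $W=P_1\cup\dots\cup P_h$ for some $h\ge1$.

\begin{claim}\label{cla:size}
For every $i\ge0$ we have $|P_i|\le a_i^3$, and $|N^2(X)\setminus F_i|>\lambda_i|X|$ whenever $|X|\ge a_i$.
\end{claim}
\begin{proof}
We use induction on $i$. For $j\le i-2$, at most $2M_j^2$ pairs contribute to $D_j$, so $|D_j|\le2\lambda_jM_j^3\le2\lambda_ia_{j+1}^9$. For $i\ge2$ this gives
\[|F_i|\le2\lambda_i(a_1^9+\dots+a_{i-1}^9)\le4\lambda_ia_{i-1}^9\le2\lambda_ia_i,\]
and the resulting bound on $|F_i|$ is trivial for $i\le1$. If $|X|\ge a_i$, then $|N^2(X)|\ge10^5|X|\log a_i>3\lambda_i|X|$, which proves the second assertion. It follows that~\eqref{eq:extremal} is negative when $|Q|\ge a_i$. So $|Q_{i,t}|<a_i$ and $|P_i|\le2a_i^2\le a_i^3$.
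\end{proof}

We take $P=P_1$. A {\em task of level $i$} is a pair $(S,Q)$ with $\emptyset\ne S\subseteq P_{i+1}$ of one of two kinds:
\begin{itemize}
\item $|S|\ge a_i$ and $Q=\emptyset$; or
\item $i\ge1$ and $Q=Q_{i,t}$ for some $t$.
\end{itemize}
A color {\em serves} $(S,Q)$ if it appears on a pair inside $S\cup Q$ that meets $S$. At most $(2a_i+1)M_i^s\le M_i^{2s}$ tasks of level $i$ have $|S|=s$.

\begin{claim}\label{cla:task}
Every task $(S,Q)$ of level $i$ is served by at least $\lambda_i|S|$ colors of $D_i$.
\end{claim}
\begin{proof}
We first find this many serving colors outside $F_i$. For a task of the first kind, use Claim~\ref{cla:size}. For the second kind, the vertices of $S$ were unplaced when $Q$ was chosen. Comparing $Q$ with $Q\cup S$ in~\eqref{eq:extremal} gives
\[|N^2(Q\cup S)\setminus F_i|-|N^2(Q)\setminus F_i|\ge\lambda_i|S|,\]
and every color in $N^2(Q\cup S)\setminus N^2(Q)$ serves the task.

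If all these colors lie in $D_i$, we are done. Otherwise some pair inside $S\cup Q$ that meets $S$ contributed $\lambda_iM_i\ge\lambda_i|S|$ colors to $D_i$, and they all serve the task.
\end{proof}

\noindent{\bf The lists.}
Now take a random labeling. For a task $(S,Q)$ of level $i$ with $|S|=s$, count the colors of $D_i$ that serve it and have label $i\bmod2$. This is a binomial variable with mean at least $2\mu_is$. By Chernoff's inequality, it is less than $\mu_is$ with probability at most $\exp(-\mu_is/4)\le M_i^{-8s}$. The probability that this happens for some task is at most
\[\sum_{i\ge0}\sum_{s\ge1}M_i^{-6s}<\frac1{10}.\]
Assume it happens for none, and give each task a list of exactly $\mu_i|S|$ such colors. Lists of different levels are disjoint: for consecutive levels by their labels, and otherwise by~\eqref{eq:disjoint}.

\medskip\noindent{\bf The forest.}
Begin with the edgeless forest on $W$ and run stages $i=h-1,h-2,\dots,0$. At the start of stage $i$, the vertices of $P_j$ will have degree $2$ for $j\ge i+2$ and degree $0$ for $j\le i$. This is true initially.

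During stage $i$, call a path of the forest {\em active} if it has an end in $P_{i+1}$. Let $s$ be the current number of active paths, and let $\sigma=\sum_{v\in P_{i+1}}(2-d(v))$, with degrees taken in the forest. Then $s\le\sigma\le2s$.

In a step, we form $S\subseteq P_{i+1}$ by taking one end of each active path, and we specify a set $Q$ of isolated vertices such that $(S,Q)$ is a task. We choose a color from its list and add a pair of that color which lies in $S\cup Q$ and meets $S$. This joins ends of two different paths, so we still have a linear forest. Moreover, $\sigma$ decreases.

As long as $s\ge a_i$, we take $Q=\emptyset$. Stage $0$ ends once $s<a_0$. If $i\ge1$, then once $s<a_i$ we have $\sigma<2a_i$, and we continue until $\sigma=0$. In the $t$-th of these further steps we take $Q=Q_{i,t}$, whose vertices are still isolated. At the end all vertices of $P_{i+1}$ have degree $2$, and the layers below $P_i$ are untouched, as required for the next stage.

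The steps of stage $i$ have distinct values of $\sigma$, all at most $2M_i$. However the colors are chosen, the sum of $1/s$ over these steps is therefore at most
\[\sum_{\sigma=1}^{2M_i}\frac2\sigma\le2+2\log(2M_i)\le4\log M_i.\]
By Lemma~\ref{lem:online}, the colors within each stage can be chosen distinct. Different stages use disjoint lists, so the forest is rainbow. During stage $0$ all vertices outside $P_1$ have degree $2$. Hence every path is active, all ends lie in $P_1$, and fewer than $a$ paths remain at the end.
\end{proof}

\section{Proof of Theorem~\ref{thm:rainbow}}

Apply Lemma~\ref{lem:main} with $W=V$ and $a=2$, obtaining a set $P$ of at most $8$ vertices. Every pair of vertices has more than $10$ colors. So the probability that some pair in $P$ has no color labeled $2$ is at most $\binom82 2^{-10}<1/10$.

Fix a labeling for which every pair in $P$ has such a color and the conclusion of the lemma holds. The forest is then a rainbow Hamiltonian path with both ends in $P$, and it uses only colors labeled $0$ or $1$. Join its ends by a color labeled $2$. \qed

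\section{Proof of Theorem~\ref{thm:conn}}

We need an extension of Theorem~\ref{thm:CE} and a bound on the number of small edge cuts.

\begin{theorem}[H\"aggkvist--Thomassen~\cite{HT}]\label{thm:HT}
If $G$ has at least three vertices and $\kappa(G)\ge\alpha(G)+t$, then every matching of $t$ edges in $G$ lies in a Hamiltonian cycle.
\end{theorem}

\begin{theorem}[Karger--Stein~\cite{KS}]\label{thm:KS}
Let $t$ be a positive integer. A graph with $m$ vertices and edge-connectivity $c\ge1$ has at most $m^{2t}$ edge cuts of size at most $tc$.
\end{theorem}

The statement about $[r]$-graphs follows from the one about colorings. Indeed, color each edge of $\partial\cH$ by an edge of $\cH$ containing it, and take $b=\binom r2$.

So let $G$ have a $b$-bounded coloring. Let $a\ge3$ be the least integer with $a\ge10^6b\alpha\log a$, and put $k=\lceil10^3ba\log a\rceil$. Then $k\alpha\le a^2$ and $k=O(b^2\alpha\log^2(2b\alpha))$, so we may assume that $G$ is $k$-connected. By Tur\'an's theorem, every set $X$ of at least $a$ vertices satisfies
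\begin{equation}\label{eq:turan}
|E(G[X])|\ge\frac{|X|^2}{4\alpha}\ge2\cdot10^5\,b|X|\log|X|.
\end{equation}

\begin{claim}\label{cla:core}
There is a set $Z$ of at most $a^6$ vertices such that $G[Y]$ is $k$-connected for every $Y\supseteq Z$.
\end{claim}
\begin{proof}
Remove a maximal independent set from $G$, and repeat this $k$ times in all. Let $B$ be the set of removed vertices. Then $k\le|B|\le k\alpha$, and every vertex outside $B$ has at least $k$ neighbors in $B$.

Join each two vertices of $B$ by $k$ internally disjoint paths of minimum total length. The interior of each path induces a path, so it has at most $2\alpha$ vertices. Let $Z$ consist of $B$ and all these paths. Then $k<|Z|\le(k\alpha)^3\le a^6$. If fewer than $k$ vertices are deleted from $G[Y]$, the remaining vertices of $B$ lie in one component, and every other remaining vertex has a neighbor among them.
\end{proof}

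By~\eqref{eq:turan}, Lemma~\ref{lem:main} applies to the color classes of $G-Z$. Let $P$ be the set it provides, so that $|Z\cup P|<a^7$. Take a random labeling of all colors of $G$. Independently for each color labeled $2$, select at most one of its edges, each with probability $1/b$. The selected edges form a rainbow graph $R$ on $V(G)$. If a set of $m$ edges contains $m_e$ edges of color $e$, then $R$ misses it with probability
\begin{equation}\label{eq:miss}
\prod_e\Big(1-\frac{m_e}{2b}\Big)\le\exp\Big(-\frac m{2b}\Big).
\end{equation}

\begin{claim}\label{cla:R}
With probability at least $1/2$, for every $A\subseteq P$ with $|A|\le2a$, the graph $R[Z\cup A]$ is $2a$-connected and has independence number less than $a$.
\end{claim}
\begin{proof}
By~\eqref{eq:turan} and~\eqref{eq:miss}, the probability that some $a$ vertices of $Z\cup P$ are independent in $R$ is at most $a^{7a}a^{-10^5a}<1/4$.

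Next fix $A$ and a set $S\subseteq Z\cup A$ with $|S|<2a$. There are at most $a^{28a}$ choices. By Claim~\ref{cla:core}, the graph $G[Z\cup A]-S$ has edge-connectivity $c\ge k/2$. Group its edge cuts according to the integer $t\ge1$ for which their size lies in $[tc,(t+1)c)$. By Theorem~\ref{thm:KS} and~\eqref{eq:miss}, the probability that $R$ misses one of these cuts is at most
\[\sum_{t\ge1}a^{14(t+1)}\exp\Big(-\frac{tk}{4b}\Big)\le\sum_{t\ge1}a^{(28-250a)t}\le a^{-200a}.\]
The sum over all $A$ and $S$ is less than $1/4$.
\end{proof}

Fix an outcome for which the conclusions of Lemma~\ref{lem:main} and Claim~\ref{cla:R} both hold. Let $A$ be the set of ends of the forest covering $V(G)\setminus Z$. Let $J$ be the matching that joins the two ends of each nontrivial path. Then $|A|<2a$ and $|J|<a$, so by Theorem~\ref{thm:HT} the graph $R[Z\cup A]\cup J$ has a Hamiltonian cycle containing $J$.

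Replace each edge of $J$ by its path. The result is a Hamiltonian cycle of $G$. It is rainbow, because the forest uses the labels $0$ and $1$ while $R$ uses the label $2$. \qed

\section{Proof of Theorem~\ref{thm:trees}}

Let $V=\{1,\dots,n\}$. Given complex coefficients $c_{e,uv}$, associate with each color $e$ the alternating form
\[\beta_e(y,z)=\sum_{uv\in E(G_e),\ u<v}c_{e,uv}(y_uz_v-y_vz_u)\qquad(y,z\in\C^n).\]

\begin{claim}\label{cla:generic}
The coefficients can be chosen so that no two linearly independent vectors $y,z$ satisfy $\beta_e(y,z)=0$ for all $e$.
\end{claim}
\begin{proof}
Take a plane in $\C^n$ with basis $y,z$. Let $X$ be the set of $v$ with $(y_v,z_v)\ne(0,0)$, and split $X$ into classes $X_1,\dots,X_j$ according to the point $(y_v:z_v)\in\mathbb P^1$. Then $j\ge2$, and these classes do not depend on the basis. We have $y_uz_v-y_vz_u\ne0$ exactly when $u$ and $v$ lie in two different classes.

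The pairs $(y,z)$ with given classes form a variety of dimension $|X|+j$. So the corresponding planes form a variety of dimension $|X|+j-4$. Different colors have disjoint sets of coefficients. Hence, by~\eqref{eq:partition}, the vanishing of all $\beta_e$ on one such plane imposes at least $|X|+j-3$ independent linear conditions on the coefficients. The coefficient vectors that are bad for some plane with these classes thus lie in a proper subvariety. There are finitely many choices of classes.
\end{proof}

Fix such coefficients. On $\mathbb P^{n-1}$, with coordinates $y_1,\dots,y_n$, define a vector bundle $\cE$ by the exact sequence
\begin{equation}\label{eq:euler}
0\longrightarrow\cE\longrightarrow\cO(1)^n\longrightarrow\cO(2)\longrightarrow0,
\end{equation}
where $(f_v)$ is sent to $\sum_vy_vf_v$. It has rank $n-1$, and $\det\cE=\cO(n-2)$. With $\varepsilon_1,\dots,\varepsilon_n$ the standard basis, $\cE$ has global sections
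\[\tau_{uv}=y_u\varepsilon_v-y_v\varepsilon_u\qquad\text{and}\qquad s_e=\sum_{uv\in E(G_e),\ u<v}c_{e,uv}\tau_{uv}.\]
The fiber of $\cE$ at $y$ is the hyperplane orthogonal to $y$, and $s_e(y)\cdot z=\beta_e(y,z)$. So Claim~\ref{cla:generic} says that the $s_e$ span every fiber.

The same bundle and hypothesis occur in the work of Aprodu, Farkas, Papadima, Raicu and Weyman on Koszul modules~\cite{AFPRW}. The next step is a cohomological argument of the kind used there.

\begin{claim}\label{cla:span}
The products $s_{e_1}\wedge\dots\wedge s_{e_{n-1}}$, over distinct colors $e_1,\dots,e_{n-1}$, span $H^0(\det\cE)$, the space of homogeneous polynomials of degree $n-2$.
\end{claim}
\begin{proof}
Write $U=\C^E$. The map $U\otimes\cO\to\cE$ is surjective, so its Eagon--Northcott complex is exact~\cite[Appendix~B.2]{Laz}. In characteristic zero this complex reads
\[\cdots\to\mathcal K_2\to\mathcal K_1\to\mathcal K_0\to\det\cE\to0,\qquad
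\mathcal K_i={\textstyle\bigwedge^{n-1+i}}U\otimes\Sym^i(\cE^*).\]
It has finite length. Splitting it into short exact sequences shows that $H^0(\mathcal K_0)\to H^0(\det\cE)$ is surjective, as we want, provided that $H^i(\Sym^i\cE^*)=0$ for all $i\ge1$.

The dual of~\eqref{eq:euler} gives exact sequences
\[0\to\Sym^{i-1}(\C^n)\otimes\cO(-i-1)\to\Sym^i(\C^n)\otimes\cO(-i)\to\Sym^i\cE^*\to0.\]
For $q\ge1$, the group $H^q(\cO(-d))$ vanishes unless $q=n-1$ and $d\ge n$. In particular $H^i(\cO(-i))$ and $H^{i+1}(\cO(-i-1))$ are both zero, and the required vanishing follows.
\end{proof}

It remains to identify these products. Write $n-1$ sections of $\cE$ as the rows of a matrix. By~\eqref{eq:euler}, their wedge product is, up to a fixed sign, the minor omitting column $n$ divided by $y_n$.

Suppose the rows are the $\tau_{uv}$, where $uv$ runs over the edges of a multigraph $T$ with $n-1$ edges. Since $\tau_{uv}=y_uy_v(\varepsilon_v/y_v-\varepsilon_u/y_u)$, the wedge product is $\prod_vy_v^{d_T(v)-1}$ times a maximal minor of a signed incidence matrix of $T$. This minor is $\pm1$ if $T$ is a spanning tree, and $0$ otherwise.

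By multilinearity, each product in Claim~\ref{cla:span} is therefore a linear combination of the monomials $\prod_vy_v^{d_T(v)-1}$ of rainbow spanning trees $T$. The monomial $\prod_vy_v^{d_v-1}$ has degree $n-2$, so it lies in the span of these products. Hence it is the monomial of some rainbow spanning tree. \qed

\section{Concluding remarks}

None of our proofs uses the fact that the colors coming from a hypergraph are cliques. A proof of Conjecture~\ref{conj:dh} will have to use it, as the following example shows. It is built from the smallest of the colorings of Maamoun and Meyniel~\cite{MM}.

\begin{constr}
Take $t$ disjoint copies of $K_4$, and let each of the three perfect matchings of each copy be a color. Add $2t-1$ further colors, each a complete graph on all $4t$ vertices.
\end{constr}

Here $|N^2(X)|\ge|X|+t-1\ge\frac54|X|-1$ whenever $|X|\ge2$. Three edges from the three matchings of one copy form a triangle or a star. So a Hamiltonian cycle can use at most $2t+(2t-1)<4t$ colors, and none is rainbow. This leaves room for a linear bound.

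\begin{question}
Does Theorem~\ref{thm:rainbow} hold with $C|X|$ in place of $10^5|X|\log|X|$, for some absolute constant $C$? Does Theorem~\ref{thm:conn} hold under the hypothesis $\kappa(G)\ge Cb\alpha$?
\end{question}

\end{document}
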